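\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{tm}{Theorem}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[tm]{Remark}
\newtheorem{ques}[tm]{Question}
\swapnumbers
\theoremstyle{plain}
\newtheorem{clm}{Claim}

\newcommand{\sub}{\subseteq}
\newcommand{\om}{\omega}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\PFA}{\mathsf{PFA}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\pcf}{pcf}

\title{Cardinal preserving embeddings into outer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Caicedo asked whether there can be a non-trivial elementary embedding
$j:M\to N$ between inner models having the same cardinals as $V$. Goldberg and
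Thei showed that there is none with $N=V$. We show that there is none with
$M\sub N$, provided that $N$ computes countable cofinality correctly. The
embedding need not be amenable to either model, and nothing is assumed about
cardinal arithmetic.
\end{abstract}

In \cite{caicedo}, Andr\'es Caicedo proposes to strengthen Kunen's
inconsistency theorem \cite{kunen} by ruling out \emph{cardinal preserving}
embeddings. These are non-trivial elementary embeddings $j:M\to N$ between
inner models which have the same cardinals as $V$.\footnote{We work in NBG with
Choice, so $M$, $N$ and $j$ may occur in instances of Replacement. An inner
model is a transitive proper class model of $\ZFC$. Cardinalities and
cofinalities are computed in $V$ unless another model is indicated.}
For $N=V$, he shows that such an embedding has no fixed points above its
critical point, and that there is none under $\PFA$. Goldberg and Thei
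\cite{gt} then refuted the case $N=V$ outright. Goldberg \cite{goldberg} had
refuted the case $M=V$ from a proper class of strongly compact cardinals.

Less is known when both models may differ from $V$. Hamkins, Kirmayer and
Perlmutter \cite[Theorem 10]{hkp} rule out embeddings between models which are
eventually correct about stationary sets. Goldberg and Thei \cite[\S2]{gt} rule
out cardinal preserving embeddings for which the supremum $\lambda$ of the
critical sequence satisfies $j(\lambda)=\lambda$, $\lambda^\om=\lambda^+$ and
${}^\om\lambda\sub N$. Eskew and Friedman \cite{ef} study embeddings with
$M\sub N$ for which $N$ has access to large pieces of $j$.

We consider here the case $M\sub N$, without any closure of the models or
amenability of $j$. Call $M$ \emph{eventually cardinal correct} iff every
sufficiently large cardinal of $M$ is a cardinal.

\begin{tm}\label{tm:main}
Let $M\sub N$ be inner models, with $M$ eventually cardinal correct, and let
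$j:M\to N$ be a non-trivial elementary embedding. Then:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{item:fixed} the ordinals fixed by $j$ are bounded, and
\item\label{item:club} there is a club class of cardinals, each of which is
inaccessible in $M$ and has uncountable cofinality in $N$.
\end{enumerate}
\end{tm}

\begin{cor}\label{cor:main}
Let $M\sub N$ be inner models, with $M$ eventually cardinal correct. Each of
the following implies that there is no non-trivial elementary $j:M\to N$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{item:cof} Every sufficiently large ordinal of cofinality $\om$ has
cofinality $\om$ in $N$.
\item\label{item:stat} Every club class contains an ordinal which is singular
in $M$.
\item\label{item:pfa} $\PFA$ holds and $M$ has the same cardinals as $V$.
\item\label{item:sc} There is an $\om_1$-strongly compact cardinal.
\end{enumerate}
\end{cor}

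In particular, an inner model with the true cofinalities has no non-trivial
elementary embedding into any inner model containing it. The theorem of
Goldberg and Thei is the case $N=V$ of \ref{item:cof}.

\begin{rem}
We do not answer Caicedo's question in full. Our proof says nothing when
$M\not\sub N$, and for $M\sub N$ we do not know whether the situation in
Theorem \ref{tm:main}\ref{item:club} can occur.

The hypothesis on cardinals cannot be dropped from \ref{item:cof}, by the
following well-known example. Let $U$ be a normal measure, with finite iterated
ultrapowers $M_n$. Then $M=\bigcap_{n<\om}M_n$ models $\ZFC$ (see
\cite{dehornoy}) and is closed under $\om$-sequences. The ultrapower map sends
$M_n$ to $M_{n+1}$, so it restricts to a non-trivial elementary $M\to M$.
\end{rem}

\begin{rem}\label{rem:pcf}
We will use three of Shelah's theorems from \cite{shelah}, in the form given in
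\cite{am}. Let $a$ be a non-empty set of regular cardinals with $|a|<\min a$,
and let $J_{<\mu}$ be the ideal of all $b\sub a$ with $\pcf(b)\sub\mu$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P:gen} The set $\pcf(a)$ has a maximum. For each $\mu\in\pcf(a)$
there is a \emph{generator} $b_\mu\sub a$, meaning that
$\mu\notin\pcf(a\setminus b_\mu)$ and $\prod b_\mu$ has true cofinality $\mu$
modulo $J_{<\mu}$. See \cite[\S\S3--4]{am}.
\item\label{P:bound} If $a$ is an infinite interval of regular cardinals, then
so is $\pcf(a)$, and $|\pcf(a)|\leq|a|^{+3}$. See \cite[\S3, \S7]{am}.
\item\label{P:eub} Let $I$ be a proper ideal on $a$, and let $\theta,\mu$ be
regular, with $|a|<\theta$ and $\theta^{++}<\mu$. Let
$\langle f_\beta\rangle_{\beta<\mu}$ be a $<_I$-increasing sequence of
ordinal-valued functions on $a$. Suppose that each $\delta<\mu$ of cofinality
$\theta^{++}$ has a club subset $E$ with $\sup_{\beta\in E}f_\beta<_If_\delta$.
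Then the sequence has an exact upper bound $u$ such that
$\cof(u(\rho))\geq\theta$ for $I$-almost all $\rho$. See
\cite[Theorem 2.15, Lemma 2.19]{am}.
\end{enumerate}
Here $u$ is an \emph{exact upper bound} iff it is a $\leq_I$-upper bound and
every $v<_Iu$ satisfies $v\leq_If_\beta$ for some $\beta$. We also use the
Erd\H{o}s--Rado theorem $(2^\tau)^+\to(\tau^+)^2_\tau$ for infinite $\tau$.
\end{rem}

We turn to the proofs.

\begin{proof}[Proof of Theorem \ref{tm:main}]
The outline is that of \cite{gt}. We first exclude fixed points. The resulting
discontinuities of $j$ give compactness properties in $M$, and we then examine
an ordinal closed under $j$, according as it is singular or regular in $M$. At
the first step, and in the singular case, the argument in \cite{gt} produces a
J\'onsson cardinal in $N$. For this $N$ must contain the restrictions of $j$,
so we need a replacement.

The replacement is as follows. Suppose that $j$ maps a singular cardinal
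$\Lambda$ into itself, and moves all large cardinals below $\Lambda$. An object
$X\in M$ living on $\Lambda$ also belongs to $N$. We will see that $X$ can be
read off from $j(Y)$ for some other $Y\in M$, and that the part of $X$ below
$\xi$ needs only the part of $j(Y)$ below $\xi$. So the part of $Y$ below $\xi$
determines the part of $X$ below $j(\xi)$. Using the Erd\H{o}s--Rado theorem in
$V$, we find sequences of objects in which each term is read off from a later
one, with a uniform bound on the exceptions. Such a sequence is determined by
a bounded part of itself, and there will be too few bounded parts. For
\ref{item:club} the objects are just subsets of $\Lambda$. For
\ref{item:fixed} we have no control over cardinal arithmetic, and use scales
instead, as Zapletal \cite{zapletal} does in his proof of Kunen's theorem.

Let $\kappa$ be the critical point of $j$. Fix an infinite cardinal $\eta_0$
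such that $M$, $N$ and $V$ have the same cardinals $\geq\eta_0$. So if
$\theta\geq\eta_0$ is a cardinal, then so is $j(\theta)$, and
$j(\theta^+)=j(\theta)^+$.

\medskip

We begin with \ref{item:fixed}. Suppose that the fixed points are unbounded,
and let $\lambda$ be the least one above $\kappa$. Then $\lambda$ is a limit
cardinal in $M$, and hence in $N$. For $j(|\lambda|^M)=|\lambda|^N\leq
|\lambda|^M$, so $|\lambda|^M$ is fixed and equals $\lambda$. And if
$\lambda=\rho^{+M}$, then $j(\rho)$ would be an $N$-cardinal, hence an
$M$-cardinal, strictly between $\rho$ and $\lambda$.

The cardinality of any fixed point $\geq\eta_0$ is fixed. So we can choose a
cardinal $\nu\geq\eta_0$ with $j(\nu)=\nu>2^{|\lambda|}$. Put
\[ \Lambda=\nu^{+\lambda},\qquad A=\{\nu^{+\xi+1}\mid\xi<\lambda\},\qquad
\chi=|\lambda|^+. \]
We have $j(\nu^{+\xi})=\nu^{+j(\xi)}$. So $j$ fixes $\Lambda$, $\Lambda^+$ and
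$A$, and $\rho<j(\rho)<\Lambda$ for every cardinal
$\rho\in[\nu^{+\kappa},\Lambda)$. In each of $M$, $N$ and $V$, the regular
cardinals in $(\nu,\Lambda]$ are exactly the elements of $A$. By \ref{P:bound},
both $M$ and $N$ satisfy that $\Lambda^+\in\pcf(A)$, that
$\pcf(A)\cap\Lambda=A$, and that $J_{<\Lambda^+}$ is the ideal of bounded
subsets of $A$. Write $<^*$ and $\leq^*$ for comparison modulo bounded sets.

Work for the moment in $M$. Fix generators $B_\mu\sub A$ for
$\mu\in\pcf(A)$, and let $B$ be the set of elements of $B_{\Lambda^+}$ above
$\nu^{+3}$. Choose a $<^*$-increasing and cofinal sequence
$\langle f_\beta\rangle_{\beta<\Lambda^+}$ in $\prod B$, such that each
$\delta<\Lambda^+$ of cofinality $\nu^{+3}$ has a club subset $E$ with
$\sup_{\beta\in E}f_\beta<^*f_\delta$. This is done by recursion, taking $E$ of
ordertype $\nu^{+3}$.

For each $\mu\in A$, choose a sequence
$\langle h^\mu_\gamma\rangle_{\gamma<\mu}$ which is increasing and cofinal in
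$\prod B_\mu$ modulo $J_{<\mu}$. Let $\gamma_\mu(\beta)$ be the least $\gamma$
such that $f_\beta<h^\mu_\gamma$ on $B\cap B_\mu$ modulo $J_{<\mu}$. Since
$|A|<\min B$, there is $f_\beta^+\in\prod B$ such that $f_\beta<f_\beta^+$
everywhere, and
\[ h^\mu_{\gamma_\mu(\beta)}\leq f^+_\beta\ \text{ everywhere on }
B\cap B_\mu,\text{ for all }\mu\in A. \]

Now work in $N$, which contains all of these objects. The ordinals
$\delta<\Lambda^+$ of cofinality $\nu^{+3}$ are the same in $M$ and $N$. So by
\ref{P:eub} with $\theta=\nu^+$, the sequence
$\langle f_\beta\rangle_{\beta<\Lambda^+}$ has an exact upper bound $u$ in $N$,
almost all of whose values have cofinality $>\nu$. After changing $u$ on a
bounded set, for all $\rho\in B$ we have $u(\rho)\leq\rho$ and
\[ \phi(\rho):=\cof^N(u(\rho))\in A. \]
Note that $\phi(\rho)\leq\rho$. Still in $N$, choose increasing cofinal maps
$e_\rho:\phi(\rho)\to u(\rho)$ for $\rho\in B$.

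\begin{clm}\label{clm:phi}
For each $\zeta<\Lambda$, all sufficiently large $\rho\in B$ satisfy
$\phi(\rho)\in j(B)\setminus\zeta$.
\end{clm}
\begin{proof}
Work in $N$, and suppose that the set $Z$ of exceptions is unbounded. As $u$ is
exact, $\prod_{\rho\in Z}\phi(\rho)$ has true cofinality $\Lambda^+$ modulo
bounded sets. Since $|Z|<\min A$, this gives $\Lambda^+\in\pcf(\phi[Z])$. But
$\phi[Z]\sub(A\setminus j(B))\cup(A\cap\zeta)$. We have
$\Lambda^+\notin\pcf(A\setminus j(B))$ by elementarity, and
$\Lambda^+\notin\pcf(A\cap\zeta)$ since $A\cap\zeta$ is bounded.
\end{proof}

Return to $V$. For $\beta<\Lambda^+$, define a function $t_\beta\in N$ with
domain $B$ by
\[ t_\beta(\rho)=e_\rho\big(j(f_\beta)(\phi(\rho))\big) \]
if $\phi(\rho)\in j(B)$, and $t_\beta(\rho)=0$ otherwise.

\begin{clm}\label{clm:interleave}
For each $\beta<\Lambda^+$, all sufficiently large $\beta'<\Lambda^+$ satisfy
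$f_\beta^+\leq^*f_{\beta'}$ and $t_\beta\leq^*f_{\beta'}$ and
$f_\beta\leq^*t_{\beta'}$.
\end{clm}
\begin{proof}
The first inequality holds because $f_\beta^+\in(\prod B)^M$, and the second
because $t_\beta<u$ and $u$ is exact in $N$.

For the third, we have $f_\beta<^*u$, and each fibre of $\phi$ has
$N$-cardinality at most $\lambda$. So there is $g\in(\prod j(B))^N$ such that
$f_\beta(\rho)\leq e_\rho(g(\phi(\rho)))$ for all large $\rho\in B$. Since
$j[\Lambda^+]$ is cofinal in $j(\Lambda^+)=\Lambda^+$, we have
$g\leq^*j(f_{\beta'})$ for all large $\beta'$. By Claim \ref{clm:phi}, these
$\beta'$ satisfy $f_\beta\leq^*t_{\beta'}$.
\end{proof}

Let $\zeta\in[\nu^{+\kappa},\Lambda)$ be a cardinal. A \emph{$\zeta$-chain} is
a set $H\sub\Lambda^+$ of ordertype $\chi$ such that, for all $\beta<\beta'$ in
$H$, the three inequalities of Claim \ref{clm:interleave} hold everywhere on
$B\setminus\zeta$. We do not require that $H\in N$.

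Above any ordinal below $\Lambda^+$, Claim \ref{clm:interleave} gives a set of
ordertype $(2^{|\lambda|})^+$, all of whose increasing pairs satisfy the three
inequalities modulo bounded sets. Colour each pair by the least cardinal
$\zeta\geq\nu^{+\kappa}$ from which they hold. There are at most $|\lambda|$
colours, so by Erd\H{o}s--Rado the set contains a $\zeta$-chain for some
$\zeta$. As $\Lambda^+$ is regular, we can fix one $\zeta$ such that there are
$\zeta$-chains above every ordinal below $\Lambda^+$. From now on \emph{chain}
means $\zeta$-chain.

If $H$ is a chain, then the functions $f_\beta$, for $\beta\in H$, increase
strictly and pointwise on $B\setminus\zeta$. Let $F_H$ be their pointwise
supremum on this set. Then
\begin{equation}\label{eq:sup}
F_H(\rho)=\sup_{\beta\in H}f_\beta(\rho)=\sup_{\beta\in H}t_\beta(\rho)
\qquad\text{for }\rho\in B\setminus\zeta.
\end{equation}
Because $\chi$ is regular and $|B|<\chi$, we also have the following for chains
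$H,H'$ and $a\sub B\setminus\zeta$:
\begin{equation}\label{eq:dominate}
\text{if }F_H\rest a=F_{H'}\rest a,\text{ then }
\forall\beta\in H\ \exists\beta'\in H'\
[f_\beta\leq f_{\beta'}\text{ everywhere on }a].
\end{equation}

By Claim \ref{clm:phi}, fix $\zeta_1\in(\zeta,\Lambda)$ such that
$\phi(\rho)\in j(B)\setminus j(\zeta)$ for all $\rho\in B\setminus\zeta_1$. Put
$a_0=B\cap[\zeta,\zeta_1)$.

\begin{clm}\label{clm:determine}
If $H,H'$ are chains and $F_H\rest a_0=F_{H'}\rest a_0$, then $F_H=F_{H'}$.
\end{clm}
\begin{proof}
Suppose that $\rho$ is the least point of disagreement. So $\rho\geq\zeta_1$,
and the functions agree on $a=B\cap[\zeta,\rho)$. Let $\beta\in H$, and take
$\beta'\in H'$ as in \eqref{eq:dominate}. Then
$j(f_\beta)\leq j(f_{\beta'})$ everywhere on
$j(a)=j(B)\cap[j(\zeta),j(\rho))$. Since
\[ j(\zeta)\leq\phi(\rho)\leq\rho<j(\rho), \]
we have $\phi(\rho)\in j(a)$, and so $t_\beta(\rho)\leq t_{\beta'}(\rho)$. By
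\eqref{eq:sup}, $F_H(\rho)\leq F_{H'}(\rho)$. The reverse inequality follows by
symmetry, a contradiction.
\end{proof}

The next claim adapts Shelah's count of the characteristic functions of
elementary substructures; see \cite[\S5]{am}.

\begin{clm}\label{clm:count}
As $H$ ranges over all chains, there are fewer than $\Lambda$ functions
$F_H\rest a_0$.
\end{clm}
\begin{proof}
We show by induction on $\mu\in A$ that if $b\in M$ is a non-empty subset of
$a_0$ with $\max\pcf^M(b)=\mu$, then there are at most $\mu$ functions
$F_H\rest b$. This suffices, since $a_0$ is bounded.

Let $J=(J_{<\mu})^M$ and $b_0=b\cap B_\mu$. So $b\setminus b_0\in J$ and
$b_0\notin J$. If $\beta<\beta'$ lie in a chain $H$, then on $b_0$, modulo $J$,
\[ h^\mu_{\gamma_\mu(\beta)}\leq f_\beta^+\leq f_{\beta'}
<h^\mu_{\gamma_\mu(\beta')}. \]
So $\gamma_\mu$ is strictly increasing on $H$. Let
$\gamma_H=\sup\gamma_\mu[H]\leq\mu$.

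Suppose that $\gamma_H=\gamma_{H'}$, and let
$d=\{\rho\in b\mid F_{H'}(\rho)<F_H(\rho)\}$. As $|d|<\chi$, there is
$\beta\in H$ with $F_{H'}<f_\beta$ everywhere on $d$. Choose $\beta'<\beta''$
in $H'$ with $\gamma_\mu(\beta)\leq\gamma_\mu(\beta')$. On $b_0$, modulo $J$,
we have
\[ f_\beta<h^\mu_{\gamma_\mu(\beta)}\leq h^\mu_{\gamma_\mu(\beta')}
\leq f^+_{\beta'}\leq f_{\beta''}. \]
On the other hand, $f_{\beta''}<f_\beta$ everywhere on $d$. So $d$ is contained
in an element of $J$. By symmetry, $F_H$ and $F_{H'}$ agree on $b\setminus b'$
for some $b'\sub b$ with $b'\in J$.

Now choose one representative chain for each value of $\gamma_H$. Then
$F_H\rest b$ is determined by the ordinal $\gamma_H$, a set $b'\in J$ as above
for $H$ and its representative, and the function $F_H\rest b'$. There are at
most $2^{|\lambda|}<\mu$ sets $b'$. For each of them, by induction, there are
at most $\mu$ functions $F_H\rest b'$. So there are at most $\mu$ possibilities
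in all.
\end{proof}

There are $\Lambda^+$ chains, each lying entirely above the previous ones. By
Claims \ref{clm:determine} and \ref{clm:count}, two of them, say $H'$ below
$H$, satisfy $F_H=F_{H'}$. Then \eqref{eq:dominate} with $a=B\setminus\zeta$
gives $\beta'<\beta$ with $f_\beta\leq^*f_{\beta'}$. This contradiction proves
\ref{item:fixed}.

\medskip

We now prove \ref{item:club}, and release the notation used for
\ref{item:fixed}. Fix a cardinal $\eta\geq\eta_0$ such that $j$ has no fixed
point $\geq\eta$. If $\theta\geq\eta$ is a cardinal, then
$j(\theta^+)=j(\theta)^+$ is regular in $V$ and larger than $\theta^+$. So
\begin{equation}\label{eq:discont}
\sup j[\theta^+]<j(\theta^+).
\end{equation}
Let $C$ be the class of all strong limit cardinals $\nu>j(\eta)$ such that
$j[\nu]\sub\nu$. This is a club class, and its members are strong limits in $M$
too. We will show that $C$ is as required.

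The first step is a version of Solovay's theorem on the singular cardinals
hypothesis. It combines Shelah's construction of almost free families
\cite[Chapter II]{shelah} with the use of discontinuity in \cite{bm} and
\cite{gt}.

\begin{clm}\label{clm:SCH}
In $M$, every singular strong limit cardinal $\theta>\eta$ satisfies
$2^\theta=\theta^+$.
\end{clm}
\begin{proof}
Silver's theorem says that if $\theta$ is singular of uncountable cofinality
and $2^\mu=\mu^+$ for stationarily many $\mu<\theta$, then $2^\theta=\theta^+$
(see \cite[Chapter 8]{jech}). So we may assume that $\cof^M(\theta)=\om$. Work
in $M$, and suppose that $\theta^\om=2^\theta>\theta^+$.

Write each $\gamma<\theta^+$ as $\bigcup_{n<\om}K_{n,\gamma}$, where
$|K_{n,\gamma}|<\theta$. Give ${}^\om\theta$ the product of the discrete
topologies. As $\theta$ is a strong limit, sets of size $<\theta$ have closures
of size $<\theta$. So we can recursively choose $x_\alpha\in{}^\om\theta$, for
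$\alpha<\theta^+$, outside the closures of all the $\theta^+$ many sets
$\{x_\beta\mid\beta\in K_{n,\gamma}\cap\alpha\}$.

For $\alpha<\gamma<\theta^+$ let $p_\gamma(\alpha)=(n,x_\alpha\rest m)$, where
$n$ is least with $\alpha\in K_{n,\gamma}$, and $m$ is least such that
$x_\alpha\rest m\neq x_\beta\rest m$ for all
$\beta\in K_{n,\gamma}\cap\alpha$. Then each $p_\gamma$ is injective.

Return to $V$, and let $\gamma=\sup j[\theta^+]$. By \eqref{eq:discont}, the
function $j(p)_\gamma$ is defined. It is injective, and its value at
$j(\alpha)$ has the form $j((n,x_\alpha\rest m))$. So we obtain an injection of
$\theta^+$ into $\om\times{}^{<\om}\theta$, a contradiction.
\end{proof}

Let $\langle\cdot,\cdot\rangle$ be G\"odel's pairing function, under which all
infinite cardinals are closed. For a set $Y$ of ordinals, write
$Y_{(a)}=\{x\mid\langle a,x\rangle\in Y\}$.

\begin{clm}\label{clm:decode}
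Suppose that $\nu\in C$ is singular in $M$. Let $\mathcal X\sub\pow(\nu)\cap M$
have size at most $\nu$. Then there is $Y\in\pow(\nu)\cap M$ such that every
$X\in\mathcal X$ equals $j(Y)_{(a)}\cap\nu$ for some $a<\nu$.
\end{clm}
\begin{proof}
Let $\sigma=\cof^M(\nu)$ and $s=\sup j[\sigma]$. Since
$\sup j[\nu]=\nu<j(\nu)$, we have $s<j(\sigma)<\nu$, and in particular
$\sigma>\om$. In $M$, fix a continuous increasing sequence
$\vec\nu=\langle\nu_i\rangle_{i<\sigma}$ of strong limit cardinals above $\eta$
and $\sigma$, cofinal in $\nu$. For limit $i$ the cardinal $\nu_i$ is singular
in $M$. So by Claim \ref{clm:SCH}, we can choose in $M$ enumerations
$\langle D_{i,\gamma}\rangle_{\gamma<\nu_i^+}$ of $\pow(\nu_i)$, for limit
$i<\sigma$. By continuity, $j(\vec\nu)_s=\nu$. Hence
$\langle j(D)_{s,\gamma}\rangle_{\gamma<\nu^+}$ enumerates $\pow(\nu)\cap N$.

First consider a single $X\in\pow(\nu)\cap M$. Since $M\sub N$, there is
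$\gamma<\nu^+$ with $X=j(D)_{s,\gamma}$. Let ${\prec}\in M$ be a wellorder of
$\nu$ of length $>\gamma$. Then $j$ embeds $\prec$ into the restriction of
$j(\prec)$ to $\nu$. So some $b<\nu$ has rank $\gamma$ in that restriction. For
$c<\nu_i$, let $r(i,c)$ be the rank of $c$ in the restriction of $\prec$ to
$\nu_i$. Take $Y\in\pow(\nu)\cap M$ with
\[ Y_{(\langle i,c\rangle)}=D_{i,r(i,c)}\qquad
\text{for all limit }i<\sigma\text{ and all }c<\nu_i. \]
Then $j(Y)_{(\langle s,b\rangle)}=X$, and $\langle s,b\rangle<\nu$.

Now choose such a set $Y$ for each $X\in\mathcal X$. By Claim \ref{clm:SCH},
$M$ enumerates $\pow(\nu)\cap M$ in ordertype $\nu^+$, which is regular in $V$.
So all the chosen sets occur in some sequence
$\langle Y^c\rangle_{c<\nu}\in M$. Take $Y\in\pow(\nu)\cap M$ with
$Y_{(\langle c,a\rangle)}=(Y^c)_{(a)}$ for all $c,a<\nu$. Then
$j(Y)_{(\langle j(c),a\rangle)}=j(Y^c)_{(a)}$ and $\langle j(c),a\rangle<\nu$
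for all $c,a<\nu$. So $Y$ works.
\end{proof}

\begin{clm}\label{clm:regular}
Every $\nu\in C$ is regular in $M$, and so inaccessible in $M$.
\end{clm}
\begin{proof}
Suppose not, and let $\tau=\cof(\nu)<\nu$. Call a sequence
$\langle X_k,a_k\rangle_{k<\om}$ \emph{bounded} iff $\sup_ka_k<\nu$ and, for
all $k$, we have $X_k\in\pow(\nu)\cap M$ and
\begin{equation}\label{eq:chain}
X_k=j(X_{k+1})_{(a_k)}\cap\nu.
\end{equation}

Every $X\in\pow(\nu)\cap M$ is the term $X_0$ of some bounded sequence. For as
$(2^\tau)^+<\nu$, Claim \ref{clm:decode} gives sets
$Y_\alpha\in\pow(\nu)\cap M$ for $\alpha<(2^\tau)^+$, with $Y_0=X$, and
ordinals $a(\alpha,\alpha')<\nu$, such that
\[ Y_\alpha=j(Y_{\alpha'})_{(a(\alpha,\alpha'))}\cap\nu
\qquad\text{for }\alpha<\alpha'. \]
Fix a cofinal subset of $\nu$ of size $\tau$, and colour $(\alpha,\alpha')$ by
its least element above $a(\alpha,\alpha')$. By Erd\H{o}s--Rado there is a
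homogeneous set $\alpha_1<\alpha_2<\cdots$ of non-zero ordinals. Put
$\alpha_0=0$, $X_k=Y_{\alpha_k}$ and $a_k=a(\alpha_k,\alpha_{k+1})$.

So there are at least $\nu^+$ bounded sequences. Assign to each of them a
cardinal $\xi\in(\eta,\nu)$ above all its $a_k$, together with the sequence
$\langle X_k\cap\xi,a_k\rangle_{k<\om}$. As $\nu$ is a strong limit in $V$,
this assignment has at most $\nu$ values. So there are distinct bounded
sequences $\langle X_k,a_k\rangle_{k<\om}$ and
$\langle X'_k,a_k\rangle_{k<\om}$ with the same value.

Let $\xi'$ be the largest cardinal such that $X_k\cap\xi'=X_k'\cap\xi'$ for all
$k$. Then $\xi\leq\xi'<\nu$, so $j(\xi')$ is a cardinal with
$\xi'<j(\xi')<\nu$. For each $k$, the sets $j(X_{k+1})$ and $j(X'_{k+1})$ agree
below $j(\xi')$. Since $a_k<j(\xi')$ and $j(\xi')$ is closed under pairing,
\eqref{eq:chain} shows that $X_k$ and $X_k'$ agree below $j(\xi')$. This
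contradicts the choice of $\xi'$.
\end{proof}

The last step is essentially Viale's argument with covering matrices
\cite{viale}. For an infinite cardinal $\theta$, a \emph{$\theta$-colouring} is
a function $d:[\theta^+]^2\to\om$ such that:
\begin{enumerate}[label=--]
\item $d(\alpha,\beta)\leq\max(d(\alpha,\gamma),d(\beta,\gamma))$ for all
$\alpha<\beta<\gamma<\theta^+$, and
\item $\{\alpha<\beta\mid d(\alpha,\beta)\leq n\}$ has size $<\theta$ for all
$\beta<\theta^+$ and $n<\om$.
\end{enumerate}

\begin{clm}\label{clm:colouring}
Let $P\supseteq M$ be an inner model and $\theta>\eta$ a cardinal.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{item:exists} If $\theta$ is regular in $M$ and
$\cof^P(\theta)=\om$, then $P$ satisfies that there is a $\theta$-colouring.
\item\label{item:none} If $i:P\to Q$ is an elementary embedding into an inner
model and $\sup i[\theta^+]<i(\theta^+)$, then $P$ satisfies that there is no
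$\theta$-colouring.
\end{enumerate}
\end{clm}
\begin{proof}
For \ref{item:exists}, we use Todorcevic's function $\varrho$, computed in $M$
(see \cite[\S9.1]{todorcevic}). It maps $[\theta^+]^2$ into $\theta$ and
satisfies the first condition above, and
$\{\alpha<\beta\mid\varrho(\alpha,\beta)\leq\xi\}$ has size $<\theta$ for all
$\beta<\theta^+$ and $\xi<\theta$. Let
$\langle\theta_n\rangle_{n<\om}\in P$ be increasing and cofinal in $\theta$,
and let $d(\alpha,\beta)$ be the least $n$ with
$\varrho(\alpha,\beta)\leq\theta_n$. Then $d$ is a $\theta$-colouring in $P$.

For \ref{item:none}, suppose that $d$ is a $\theta$-colouring in $P$, and let
$\gamma=\sup i[\theta^+]$. In $V$, there are $n<\om$ and an unbounded
$S\sub\theta^+$ such that $i(d)(i(\alpha),\gamma)=n$ for all $\alpha\in S$. By
the first condition for $i(d)$, we get $d(\alpha,\beta)\leq n$ for all
$\alpha<\beta$ in $S$. Taking $\beta\in S$ with $|S\cap\beta|=\theta$
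contradicts the second condition.
\end{proof}

Finally, suppose that some $\nu\in C$ has cofinality $\om$ in $N$. By Claims
\ref{clm:regular} and \ref{clm:colouring}\ref{item:exists}, $N$ has a
$\nu$-colouring, and $\nu>j(\eta)$. By elementarity, $M$ has a
$\theta$-colouring for some cardinal $\theta>\eta$. This contradicts
\eqref{eq:discont} and Claim \ref{clm:colouring}\ref{item:none}. Together with
Claim \ref{clm:regular}, this proves \ref{item:club}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Suppose that $j$ exists, and let $C$ be the club class above. Its members are
regular in $M$, which contradicts \ref{item:stat}. It has arbitrarily large
members of cofinality $\om$, all of uncountable cofinality in $N$, which
contradicts \ref{item:cof}.

Viale \cite[Corollary 28]{viale} shows that under $\PFA$, an inner model with
the true cardinals computes cofinality $\om$ correctly. So \ref{item:pfa}
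implies \ref{item:cof}.

If $\delta$ is $\om_1$-strongly compact, then every regular cardinal
$\geq\delta$ carries a uniform countably complete ultrafilter (see \cite{bm}).
Take $\nu\in C\setminus\delta$ of cofinality $\om$. The ultrapower by such an
ultrafilter on $\nu^+$ is discontinuous at $\nu^+$. So for $P=V$ and
$\theta=\nu$, the two parts of Claim \ref{clm:colouring} contradict each other.
This deals with \ref{item:sc}.
\end{proof}

\begin{ques}
Can the situation in Theorem \ref{tm:main} occur? That is, can the additional
hypotheses be removed from Corollary \ref{cor:main}?
\end{ques}

\begin{ques}
Can there be a non-trivial elementary embedding between two inner models which
both have the true cofinalities, and neither of which contains the other?
\end{ques}

\end{document}
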